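\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eps{\varepsilon}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\Gnp{{\mathbb G}_{n,p}}
\newcommand\Xm{X_{\min}}
\newcommand\tO{\tilde O}
\newcommand\ind{{\mathbf 1}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\new}{new}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title[Minimum extension counts in random graphs]{Minimum extension counts in random graphs:\\ sharp thresholds and Tur\'an densities}
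\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a rooted graph $H$, let $\Xm$ be the smallest number of $H$-extensions of any tuple of vertices in $\Gnp$. In 1990 Spencer found the order of the threshold for the extension statement $\Xm>0$, and its exact location when $H$ is strictly balanced. We locate the threshold up to a factor $1+o(1)$ for every rooted graph whose threshold has a logarithmic factor, and for these graphs we determine $\Xm$ on the scale of the mean count for all $p$. The answer is given by a Tur\'an-type extremal problem, and this cannot be avoided. The Tur\'an density of any uniform hypergraph can be read off from the threshold of a single rooted graph, and for finite families of rooted graphs it is undecidable to compare the threshold constant with a given number.
\end{abstract}
\maketitle

\section{Introduction}
The minimum degree of the binomial random graph $\Gnp$ is among the best understood extreme statistics in combinatorics, see \cite[Chapter~3]{Bo}. It becomes positive at $pn\sim\log n$. For $pn\sim C\log n$ with $C>1$ it is whp\footnote{As usual, \emph{whp} means with probability tending to $1$ as $n\to\infty$, and $\pto$ denotes convergence in probability.} equal to $(y+o(1))pn$, where $y\in(0,1)$ solves $\psi(y)=1/C$ for
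\[
\psi(y):=y\log y-y+1,\qquad \psi(0):=1 .
\]
Replacing the edge by another rooted graph leads to \emph{extension statements}, such as `every vertex lies in a triangle' or `any two vertices are joined by a path of length three'. These are the building blocks of zero-one laws for sparse random graphs \cite{SS}, and their thresholds were found up to constant factors by Spencer \cite{S1}.

Precise results about extreme extension counts have mostly been confined to strictly balanced rooted graphs. Ara\'ujo, Griffiths, \v Sileikis and Warnke \cite{AGSW} took a step beyond this class by treating rooted trees. Their focus was the maximum count, and they asked how the minimum count passes from zero to the order of its mean. In this paper we study the minimum for arbitrary rooted graphs, guided by the following questions.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Where exactly does the minimum extension count become positive?
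\item How large is it afterwards, compared with the mean count?
\item Is there a formula for the constants that appear in (i) and (ii)?
\end{enumerate}

We first fix some terminology. A \emph{rooted graph} $H$ has at least one edge and a distinguished independent set $R=\{1,\dots,r\}$ of $r\ge1$ roots. A \emph{root tuple} is a tuple $x=(x_1,\dots,x_r)$ of distinct vertices of $\Gnp$. An \emph{$H$-extension} of $x$ is an embedding (injective homomorphism) of $H$ into $\Gnp$ that maps each root $i$ to $x_i$. We write $X_x=X_{H,x}$ for the number of these, and set
\[
\Xm:=\min_x X_x,\qquad \mu=\mu_H:=\E X_x\sim n^{v_H-r}p^{e_H}.
\]
For a set $A$ of non-root vertices, let $e(A)$ be the number of edges of $H[R\cup A]$, and let $m=m(H)$ be the maximum of $e(A)/|A|$ over nonempty $A$. The maximizers are called \emph{primal}, and $H$ is \emph{strictly balanced} if $V(H)\setminus R$ is the only primal set. A set $A$ is \emph{grounded} if some edge joins it to $R$. Throughout we write
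\[
p=\lambda n^{-1/m}.
\]

Spencer \cite{S1} discovered the following dichotomy. If no primal set is grounded, then the threshold for $\Xm>0$ is at $\lambda\asymp1$. In this case the choice of the roots hardly matters, and $\Xm/\mu\pto1$ as soon as $\lambda\to\infty$, see \cite[Theorem~3]{SW}. If some primal set is grounded, then we call $H$ \emph{anchored} and put
\[
s=s(H):=\min\{e(A): A\text{ is primal and grounded}\}.
\]
The threshold is then at $\lambda^s\asymp\log n$. This is the true extreme value case, and it is the subject of this paper.

\subsection{When does every root tuple have an extension?}\label{ss:threshold}
Fix an anchored graph $H$. Call a grounded primal set $J$ \emph{critical} if $e(J)=s$, and let $S_J$ be the set of roots with a neighbor in $J$. Let $H_0$ be the (possibly empty) union of all primal sets with fewer than $s$ edges. It is not grounded, so we may regard it as an unrooted induced subgraph. The \emph{base} of a critical set $J$ is $J^-:=J\cap H_0$. By an isomorphism $J\to J'$ we mean an isomorphism $H[R\cup J]\to H[R\cup J']$ that fixes every root. Such a map takes the base to the base (see Section~\ref{ss:tight}). Let $\aut(J)$ be the number of automorphisms, and let $\cT$ contain one critical set from each isomorphism class.

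It helps to ask how a root tuple can have few extensions when $\lambda^s\asymp\log n$. The graph $\Gnp$ contains about $\lambda^{e(J^-)}$ embeddings of $J^-$, and these are the same for all root tuples. A typical tuple extends each of them to $J$ in about $\lambda^{s-e(J^-)}$ ways. Reducing a Poisson variable to $y$ times its mean costs $\psi(y)$ times the mean in the exponent. The tuple is free to use a different factor $y$ for every embedding of the base, so it faces an extremal problem: where should it save in order to destroy as many copies of $H$ as possible? The savings that involve only the roots in $S\subseteq R$ have to be paid for out of a budget of $|S|\log n$.

To make this precise, write $\Emb(A,\Gamma)$ for the set of embeddings of $A$ into a graph $\Gamma$. A \emph{weighting} $w$ on $\Gamma$ consists of a function $w_J:\Emb(J^-,\Gamma)\to[0,1]$ for every critical set $J$, such that $w_J(a\circ\sigma|_{J^-})=w_{J'}(a)$ for every isomorphism $\sigma:J\to J'$ (including the case $J=J'$). With $\E_a$ denoting the uniform average, define
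\begin{gather}
\cost_J(w):=\frac{\E_{a\in\Emb(J^-,\Gamma)}\,\psi(w_J(a))}{\aut(J)},\qquad
\cost(w):=\max_{\emptyset\ne S\subseteq R}\frac1{|S|}\sum_{J\in\cT:\,S_J\subseteq S}\cost_J(w),\label{eq:cost}\\
t(w)=t_H(w):=\E_{a\in\Emb(H_0,\Gamma)}\prod_{J\text{ critical}}w_J(a|_{J^-}).\label{eq:t}
\end{gather}
Taking minima over the weightings on the complete graph $K_N$, we set
\begin{equation}\label{eq:kg}
\kappa_N:=\min\{\cost(w):t(w)=0\},\qquad g_N(C):=\min\{t(w):\cost(w)\le1/C\}.
\end{equation}
The first minimum is attained by a $\{0,1\}$-valued weighting. It is thus a Tur\'an problem, in which we delete as few tuples as possible so as to destroy all copies of a given configuration. Our first main result answers question~(i).

\begin{theorem}[Sharp threshold for general rooted graphs]\label{thm:threshold}
Fix an anchored rooted graph $H$. The limit $\kappa=\kappa(H):=\lim_{N\to\infty}\kappa_N$ exists and is positive. For every constant $\eps>0$,
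\begin{equation}\label{eq:threshold}
\Pr(\Xm>0)\to\begin{cases}0&\text{if }\lambda^s\le(1-\eps)\kappa^{-1}\log n,\\ 1&\text{if }\lambda^s\ge(1+\eps)\kappa^{-1}\log n.\end{cases}
\end{equation}
\end{theorem}

If all bases are empty, then $1/\kappa=\max_J|S_J|\aut(J)$. For strictly balanced $H$ this recovers the constant of Spencer \cite{S1}.

We in fact allow a choice between several extensions. Let $\cH$ be a finite family of rooted graphs with the same root set. Put $m:=\min_{H\in\cH}m(H)$, and let $\cH_m$ consist of the members attaining this minimum. We call $\cH$ \emph{anchored} if all members of $\cH_m$ are anchored (otherwise the threshold is again at $\lambda\asymp1$). In that case put $s:=\max_{H\in\cH_m}s(H)$, and let $\cH^*$ consist of the members of $\cH_m$ attaining this maximum. Weightings are defined as before, using the critical sets of all $H\in\cH^*$ and all isomorphisms between them. We let $t(w)$ be the average of $t_H(w)$ over $H\in\cH^*$.

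\begin{theorem}[Sharp threshold for families]\label{thm:family}
Fix an anchored family $\cH$. The limit $\kappa=\kappa(\cH):=\lim_{N\to\infty}\kappa_N$ exists and is positive, and \eqref{eq:threshold} holds for the event that every root tuple has an $H$-extension for at least one $H\in\cH$.
\end{theorem}

Rooting a fixed graph at each of its vertices in turn, we obtain the threshold constant for covering all vertices by copies of that graph, whenever the threshold has a logarithmic factor. The order of this threshold is due to Ruci\'nski \cite{Ru}, see \cite[Theorem~3.22]{JLR}.

\subsection{How large is the minimum?}
The same optimization problem also answers question~(ii).

\begin{theorem}[Minimum for general rooted graphs]\label{thm:min}
Fix an anchored rooted graph $H$. The limit $g(C):=\lim_{N\to\infty}g_N(C)$ exists for every $C>0$. The function $g$ is continuous, vanishes on $(0,1/\kappa]$, and increases strictly from $0$ to $1$ on $[1/\kappa,\infty)$. For every $p=p(n)\in(0,1]$,
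\[
\frac{\Xm}{\mu}-g\Bigl(\frac{\lambda^s}{\log n}\Bigr)\pto0 .
\]
\end{theorem}

For a tree with one root, of degree $d$, we have $m=s=1$ and $H_0=\emptyset$. Hence $g(C)=y^d$ for $C>1$, where $\psi(y)=1/C$, in agreement with \cite[Proposition~2]{AGSW}. More generally, the problem defining $g$ is finite-dimensional whenever all bases are empty.

\subsection{Can the threshold constant be computed?}
One might hope that $\kappa$ always has a closed form, as it does in the examples above. Our answer to question~(iii) is that the extremal problem is really there.

Let $F$ be a $k$-uniform hypergraph with at least one edge, where $k\ge2$. Its \emph{Tur\'an density} $\pi(F)$ is the limit of the largest edge density of an $F$-free $k$-uniform hypergraph on $N$ vertices. We define a graph $H_F$ with one root as follows. For each vertex $u$ of $F$, take a separate clique $K_{2k+3}$ with one marked vertex $u'$. For each edge $u_1\dots u_k$ of $F$, add a new vertex adjacent to the root and to $u_1',\dots,u_k'$.

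\begin{theorem}[Tur\'an densities as threshold constants]\label{thm:turan}
The rooted graph $H_F$ is anchored, with $m=k+1$, $s=k\binom{2k+3}2+k+1$ and
\[
\kappa(H_F)=\frac{1-\pi(F)}{k!\,((2k+2)!)^k}.
\]
\end{theorem}

For instance, locating the threshold for one particular rooted graph on $41$ vertices is equivalent to Tur\'an's tetrahedron problem. For families we can rule out a general formula altogether, even though the order of the threshold is trivial to compute.

\begin{theorem}[Undecidability]\label{thm:undec}
There is no algorithm which, given an anchored family $\cH$ with one root and an integer $j$, decides whether $\kappa(\cH)\ge j$.
\end{theorem}

\subsection{Background and discussion}
For strictly balanced grounded graphs, Spencer \cite{S1} described the transition by a Poisson limit law. Beyond this class, the results of \cite{S1,Ru} leave a constant factor undetermined, see \cite[Section~3.4]{JLR}. Friedgut's theorem \cite{Fr} shows that a threshold of order $n^{-1/m}(\log n)^{1/s}$ cannot be coarse. However, it does not locate the transition, nor does it show that the rescaled location converges.

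Spencer \cite{S2} also gave sufficient conditions for all extension counts to be close to $\mu$. \v Sileikis and Warnke \cite{SW} found the correct conditions, up to constant factors, for strictly balanced graphs and some other classes, and posed the general case as a problem. For fixed $\eps\in(0,1)$, Theorem~\ref{thm:min} settles the lower half of that problem with the exact constant: the event $\Xm\ge(1-\eps)\mu$ has a sharp transition at $\lambda^s=g^{-1}(1-\eps)\log n$. We do not treat the maximum count, for which we refer to \cite{AGSW,VZ}.

Several ingredients of our proofs have well-known origins. The calculus of tight sets goes back to Shelah and Spencer \cite{SS}. The second moment argument for an exact number of disjoint extensions follows \cite{SW}. Budgets indexed by all subsets of the roots also occur in the random energy model of Bolthausen and Kistler \cite{BK}. Section~\ref{sec:opt} adapts the averaging and supersaturation arguments of \cite{KNS,ES}, and Theorem~\ref{thm:undec} rests on a theorem of Hatami and Norin \cite{HN}. Entropy problems of the type defining $g$ are familiar from lower tails of unrooted subgraph counts \cite{Zh,KS,HL}. The new feature here is that such a problem arises on the ungrounded part of $\Gnp$. This part has only polylogarithmic size, which lets us take a union bound over all of its possible values.

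Our results leave the following finer questions open.
\begin{problem}
Determine the width of the critical window in Theorem~\ref{thm:threshold}, and the limiting probability of $\Xm>0$ inside it.
\end{problem}
\begin{problem}
Does Theorem~\ref{thm:undec} remain true for a single rooted graph and rational $j$?
\end{problem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} describes the structure of primal sets and of their copies in the random graph. Section~\ref{sec:opt} is deterministic, and studies the optimization problem \eqref{eq:kg}. In Section~\ref{sec:main} we prove Theorems~\ref{thm:threshold}--\ref{thm:min}, and in Section~\ref{sec:turan} we prove Theorems~\ref{thm:turan} and~\ref{thm:undec}.

\section{Preliminaries}\label{sec:prelim}
Until the end of Section~\ref{sec:main} we fix an anchored family $\cH$, whose members have at most $h$ vertices. Theorems~\ref{thm:threshold} and~\ref{thm:min} concern the case $\cH=\{H\}$.

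\subsection{Setting and correlation inequalities}\label{ss:setting}
It is convenient to keep the roots apart from the other vertices. Let $G$ be the binomial random graph with edge probability $p=\lambda n^{-1/m}$ on a disjoint union $V\cup Q$, where $|V|=n$ and $|Q|\le n$. Root tuples are taken from $Q$. We assume that
\[
\lambda^s\sim C\log n\qquad\text{for a constant }C\in(0,\infty).
\]
The notation $\tO(\cdot)$ hides a constant power of $\log n$.

Let $X$ count the occurring events in a finite list, where each event says that a certain nonempty set of independent binary variables all equal one. Let $\Delta$ be the sum of the joint probabilities over ordered pairs of different events in the list that share a variable. Janson's inequalities \cite[Theorems~2.14 and~2.18]{JLR} state that, for $u\ge0$,
\begin{equation}\label{eq:janson}
\Pr(X=0)\le e^{-\E X+\Delta},\qquad \Pr(X\le\E X-u)\le e^{-u^2/(2(\E X+\Delta))}.
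\end{equation}
For $y\ge1$, the probability that at least $y\E X$ events with disjoint variable sets occur is at most $e^{-\psi(y)\E X}$, see \cite[Lemma~2.46]{JLR}. We also use Harris' inequality: decreasing events are positively correlated with each other, and negatively correlated with increasing events.

\subsection{Tight sets and free graphs}\label{ss:tight}
For a set $A$ of non-root vertices in any graph, rooted or not, put $f(A):=m|A|-e(A)$. Since $m$ is rational, there is a constant $0<\beta\le1/m$ such that $f(A)/m$ is always an integer multiple of $\beta$. Note that
\begin{gather}
n^{|A|}p^{e(A)}=\lambda^{e(A)}n^{f(A)/m},\label{eq:mean}\\
f(A\cup B)+f(A\cap B)=f(A)+f(B)-e(A\setminus B,B\setminus A),\label{eq:submod}
\end{gather}
where the last term counts the edges between the two sets.

Call a graph \emph{admissible} if $f\ge0$ for all sets. In an admissible graph, call $A$ \emph{tight} if $f(A)=0$. The members of $\cH_m$ are admissible, and their nonempty tight sets are the primal sets. By \eqref{eq:submod}, tight sets are closed under unions and intersections, and every edge of a union of tight sets belongs to one of them.

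If a vertex $u$ lies in some tight set, let $P(u)$ be the smallest such set. We call the sets $P(u)$ \emph{principal}. The \emph{top} of a principal set $P$ is $\{u:P(u)=P\}$. Its \emph{base} $P^-$ is the rest of $P$, that is, the union of all proper tight subsets of $P$. The \emph{type} of $P$ is its isomorphism class (with the roots fixed), and $S_P$ and $\aut(P)$ are defined as for critical sets. We put
\[
\nu_P:=\lambda^{e(P)-e(P^-)}\ge\lambda .
\]
A grounded tight set with the minimum number of edges is principal, and its base is ungrounded. In particular critical sets are principal, and the two definitions of their base agree.

To \emph{attach} a copy of $P$ to a graph, we choose an embedding of $P^-$ and extend it to a copy of $P$ whose top consists of new vertices. A graph is \emph{free} if it can be built from its roots by successive attachments.

\begin{lemma}\label{lem:free}
\textup{(a)} A root-preserving embedding $\varphi$ between admissible graphs maps each tight set isomorphically onto a tight set, and maps $P(u)$ onto $P(\varphi(u))$.

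\textup{(b)} Attaching preserves admissibility. The principal sets of a free graph are exactly the attached copies.
\end{lemma}
\begin{proof}
The image of a tight set $A$ has at least $m|A|$ edges, and by admissibility it has no more. So it is tight and isomorphic to $A$. The tight subsets of $A$ and of its image therefore correspond, which gives (a).

For (b), suppose that a set $A$ meets the new top in a set corresponding to $D\subseteq P\setminus P^-$. At most $e(P^-\cup D)-e(P^-)\le m|D|$ edges of $A$ meet the new top, so $f(A)\ge0$. The last assertion follows by applying (a) to the attached copies.
\end{proof}

We shall use two sets of types. Let $\cP_0$ consist of the types of ungrounded principal sets with fewer than $s$ edges in members of $\cH_m$. Let $\cP_1$ consist of the types of principal sets with exactly $s$ edges in members of $\cH^*$. Thus $\cP_1$ consists of $\cT$ and possibly some ungrounded types. For $P\in\cP_0\cup\cP_1$, all principal subsets of $P^-$ have types in $\cP_0$.

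A free graph is \emph{tame} if its types lie in $\cP_0\cup\cP_1$ and, for each $P\in\cP_0\cup\cP_1$, every embedding of $P^-$ extends to $P$ in at most $2\nu_P$ ways. An unrooted free graph on a subset of $V$ is \emph{regular} if its types lie in $\cP_0$ and, for each $P\in\cP_0$, every embedding of $P^-$ extends to $P$ in $(1\pm\lambda^{-1/4})\nu_P$ ways. Regular graphs are tame for large $n$.

\begin{lemma}\label{lem:count}
Let $A$ be a tight set in a member of $\cH_m$, all of whose principal subsets have types in $\cP_0\cup\cP_1$.

\textup{(a)} For $D\subseteq A$ put $\bar D:=\bigcup_{u\in D}P(u)$. A tame graph has $O(\lambda^{e(A)-e(\bar D)})$ embeddings of $A$ with prescribed values on $D$. In particular, a tame graph has $\tO(1)$ vertices.

\textup{(b)} If all these types lie in $\cP_0$ and $\Gamma$ is regular, then $|\Emb(A,\Gamma)|\sim\lambda^{e(A)}$. Two independent uniform embeddings have disjoint images with probability $1-o(1)$.
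\end{lemma}
\begin{proof}
By Lemma~\ref{lem:free}, the values on $D$ leave $O(1)$ choices on $\bar D$. Now add the remaining principal subsets $P$ of $A$ in order of size. Each step has at most $2\nu_P$ choices, and the product of these $\nu_P$ is $\lambda^{e(A)-e(\bar D)}$. In a regular graph each step has $(1+o(1))\nu_P$ choices, because only $O(1)$ extensions reuse a vertex. The final assertion follows from (a) with $|D|=1$.
\end{proof}

\subsection{Overlaps of candidates}
Fix an admissible unrooted graph $\Gamma$ on $\tO(1)$ vertices of $V$, and a bounded set of principal types with ungrounded bases. A \emph{candidate} at a root tuple $x$ is a copy $b$ of one of these types $P$ in the complete graph on $V\cup Q$, such that each $i\in S_P$ is mapped to $x_i$, the base is embedded in $\Gamma$, and the top lies in $V\setminus V(\Gamma)$. A candidate is the image of exactly $\aut(P)$ embeddings. Let $\new(b)$ be the set of its edges that meet the top. We call $b$ \emph{present} if $\new(b)\subseteq G$.

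\begin{lemma}\label{lem:overlap}
\textup{(a)} If $\cB$ is a family of candidates at $x$ with disjoint tops, then no other candidate at $x$ is contained in $\Gamma\cup\bigcup\cB$.

\textup{(b)} Let $\Lambda$ be any graph with $\tO(1)$ vertices. Then
\[
\sum_b p^{|\new(b)\setminus\Lambda|}=\tO(n^{-\beta}),
\]
where $b$ runs over the candidates at $x$ whose top meets $V(\Lambda)$ and which satisfy $\new(b)\not\subseteq\Lambda$.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:free}, since a vertex in the top of such a candidate lies in the top of a member of $\cB$.

For (b), fix the type $P$ with top $B$, the embedding of the base, the nonempty set $D\subseteq B$ that is mapped into $V(\Lambda)$, and the images of $D$. There are $\tO(1)$ choices. If $D=B$, then the term is at most $p=\tO(n^{-\beta})$. Otherwise $P^-\cup D$ is not tight, and the $m|B\setminus D|+f(P^-\cup D)$ edges meeting $B\setminus D$ lie outside $\Lambda$. Summing over the images of $B\setminus D$ gives $\tO(n^{-f(P^-\cup D)/m})=\tO(n^{-\beta})$.
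\end{proof}

Two candidates that share a new edge have intersecting tops. Since the expected number of present candidates at $x$ is $\tO(1)$, Lemma~\ref{lem:overlap} shows that
\begin{equation}\label{eq:Delta}
\Delta=\tO(n^{-\beta})\quad\text{for the presence events of any set of candidates at }x.
\end{equation}

\subsection{The ungrounded part of the random graph}
Let $\Gamma(G)$ be the union of all copies in $G[V]$ of the types in $\cP_0$.

\begin{lemma}\label{lem:regular}
Whp $\Gamma(G)$ is regular.
\end{lemma}
\begin{proof}
By \eqref{eq:mean} and Markov's inequality, whp every subgraph of $G[V]$ with at most $2h$ vertices is admissible. Applying Lemma~\ref{lem:free}(a) inside the union of two copies, we see that distinct copies of types in $\cP_0$ then have disjoint tops. Adding the copies in order of size shows that $\Gamma(G)$ is free.

Fix $P\in\cP_0$ and an injection $a:P^-\to V$, and condition on $a$ being an embedding into $G$. The expected number of extensions of $a$ to $P$ is $(1+O(1/n))\nu_P$. Each candidate over $a$ accounts for the same bounded number of them. By \eqref{eq:janson}, \eqref{eq:Delta} and the bound for disjoint events, the probability that the present candidates have disjoint tops while the number of extensions is not $(1\pm\lambda^{-1/4})\nu_P$ is $\exp(-\Omega(\sqrt\lambda))$. The expected number of embeddings $a$ is $\tO(1)$, and $\lambda$ is of the order of a power of $\log n$. So a union bound completes the proof.
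\end{proof}

\begin{lemma}\label{lem:union}
Let $x$ be a root tuple. Summing over regular graphs $\Gamma$, and over tame graphs $\Lambda$ with roots $x$ and all other vertices in $V$, we have
\[
\sum_\Gamma\Pr(\Gamma\subseteq G)=n^{o(1)}\qquad\text{and}\qquad\sum_\Lambda\Pr(\Lambda\subseteq G)=n^{O(1)} .
\]
\end{lemma}
\begin{proof}
Build the graph one type at a time, in order of size. Given the part built so far, Lemma~\ref{lem:count}(a) shows that the presence probabilities of the candidates of the next type $P$ add up to $O(\lambda^{e(P)})$. The presence probabilities of all families of such candidates with disjoint tops therefore add up to at most $\exp(O(\lambda^{e(P)}))$. The two sums are thus at most $\exp(O(\lambda^{s-1}))$ and $\exp(O(\lambda^s))$, respectively.
\end{proof}

We record how the first bound will be used. Suppose that a random variable $W_\Gamma\ge0$ is given for every regular $\Gamma$. Then, uniformly in $\Gamma$,
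\begin{equation}\label{eq:principle}
\E[W_\Gamma\mid\Gamma\subseteq G]\le n^{-\Omega(1)}\quad\text{implies}\quad\E\bigl[W_{\Gamma(G)}\ind_{\{\Gamma(G)\text{ regular}\}}\bigr]=o(1).
\end{equation}
So whenever we can achieve a polynomially small error probability, it suffices to condition on the presence of $\Gamma$, and we may ignore the information that there are no further copies.

\section{The optimization problem}\label{sec:opt}
In this section we show that the limits $\kappa$ and $g$ exist, and that regular graphs have asymptotically the same optima as large complete graphs. Let $\ell$ be the total number of critical sets in the members of $\cH^*$.

We begin with two observations. First, by convexity of $\psi$, replacing $w$ by $(1-\theta)w+\theta$ multiplies the cost by at most $1-\theta$, and increases $t$ by at most $\ell\theta$. Hence
\begin{equation}\label{eq:lip}
g_N(C)\le g_N(C')\le g_N(C)+\ell(1-C/C')\qquad\text{for }C\le C'.
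\end{equation}

Second, let $\Gamma$ be a graph with at most $M$ vertices. Suppose that, for each of the graphs $H_0$ and $J^-$, two independent uniform embeddings into $\Gamma$ intersect with probability at most $\eta$. Given a weighting $w$ on $K_M$, pull it back along a uniformly random injection $V(\Gamma)\to[M]$ to obtain a weighting $w'$ on $\Gamma$. Each average in \eqref{eq:cost} and \eqref{eq:t} keeps its value in expectation, and has variance $O(\eta+1/M)$. By Chebyshev's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:sample}
|\cost(w')-\cost(w)|+|t(w')-t(w)|=O\bigl(\sqrt{\eta+1/M}\bigr).
\end{equation}
Moreover, $t(w)=0$ always implies $t(w')=0$.

\begin{lemma}\label{lem:limits}
The limits $\kappa$ and $g$ exist, $\kappa$ is positive, and $g$ has the properties listed in Theorem~\ref{thm:min}.
\end{lemma}
\begin{proof}
Apply \eqref{eq:sample} with $\Gamma=K_N$ and $\eta=O(1/N)$. Together with \eqref{eq:lip}, for all $M\ge N$ this gives
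\[
\kappa_N\le\kappa_M+O(N^{-1/2}),\qquad g_N(C)\le g_M(C)+O(N^{-1/2}).
\]
So both sequences converge, and $g$ is continuous and nondecreasing by \eqref{eq:lip}. Since $\psi(y)\ge(1-y)^2/2$ on $[0,1]$, we have $t(w)\ge1-O(\sqrt{\cost(w)})$. Hence $\kappa>0$, and $g(C)\to1$ as $C\to\infty$. Clearly $g(C)=0$ for $C<1/\kappa$.

Now let $C>1/\kappa$, and choose $\theta\in(0,1)$ with $1/(C\psi(\theta))<\kappa$. Let $w$ be a weighting on $K_M$ of cost at most $1/C$, and put $\tilde w:=\ind_{\{w>\theta\}}$. Then $\cost(\tilde w)\le1/(C\psi(\theta))$ and $t(w)\ge\theta^\ell t(\tilde w)$. Fix a large $N$, and let $M\ge N$. By \eqref{eq:sample}, with probability at least $1/2$ the pullback of $\tilde w$ to $K_N$ has cost below $\kappa_N$. Its $t$-value is then positive, and hence at least $N^{-h}/|\cH|$. Taking expectations, $t(\tilde w)\ge N^{-h}/(2|\cH|)$ for all $M\ge N$. Thus $g(C)>0$.

Finally, replacing $w$ by $(1-\theta)w$ multiplies $t$ by at most $1-\theta$, and changes the cost by an amount that tends to zero with $\theta$, uniformly in $w$ and $N$. So for $C'<C$ we have $g(C')\le(1-\theta)g(C)$ for some $\theta>0$, which gives strict monotonicity.
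\end{proof}

\begin{lemma}[Transfer to regular graphs]\label{lem:transfer}
Fix $\eps>0$. If $\delta>0$ is sufficiently small, then for large $n$ every regular graph $\Gamma$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item Every weighting $w$ on $\Gamma$ with $\cost(w)\le(1+2\delta)/C$ satisfies $t(w)\ge g(C)-\eps$.
\item Some weighting $w$ on $\Gamma$ with $\cost(w)\le(1-3\delta)/C$ satisfies $t(w)\le g(C)+\eps$. If $C<1/\kappa$, then we can achieve $t(w)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), take a weighting on $K_n$ that attains $g_n(C/(1-4\delta))$, or one that attains $\kappa_n$ if $C<1/\kappa$. Then apply \eqref{eq:sample}, where $\eta=o(1)$ by Lemma~\ref{lem:count}(b).

For (a) we have to move in the opposite direction, from $\Gamma$ to $K_N$ with $N$ large and fixed. For every subgraph $P$ of $K_N$ whose type is in $\cP_0$, we define a random map $\Phi_P:V(P)\to V(\Gamma)$, proceeding in order of size. If $A$ is a subgraph of $K_N$ that is free with types in $\cP_0$, we write $\Phi_A(u):=\Phi_{P(u)}(u)$, where $P(u)$ is taken in $A$. If $\Phi_{P^-}$ is an embedding into $\Gamma$, then we let $\Phi_P$ be a uniformly random extension of it to an embedding of $P$, using fresh randomness. Otherwise $\Phi_P$ is undefined.

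By regularity, for every $a\in\Emb(A,\Gamma)$ we have
\[
\Pr(\Phi_A=a)=(1+o(1))\prod_{P\subseteq A\text{ principal}}\nu_P^{-1}=(1+o(1))\lambda^{-e(A)}.
\]
So by Lemma~\ref{lem:count}(b), $\Phi_A$ is within total variation distance $o(1)$ of a uniform embedding. The maps are compatible with restriction to tight subsets, and vertex-disjoint graphs $A$ have independent maps.

For $a\in\Emb(J^-,K_N)$, put $w'_J(a):=w_J(\Phi_{a(J^-)}\circ a)$ if the argument is an embedding into $\Gamma$, and $w'_J(a):=1$ otherwise. This is a weighting on $K_N$, because $\Phi_{a(J^-)}$ depends on $a$ only through the subgraph $a(J^-)$. Each average in \eqref{eq:cost} and \eqref{eq:t} for $w'$ has variance $O(1/N)$, and its mean is within $o(1)$ of the corresponding average for $w$. If $N$ is large, some outcome therefore satisfies $\cost(w')\le(1+3\delta)/C$ and $t(w')\le t(w)+\delta$. Hence $t(w)\ge g_N(C/(1+3\delta))-\delta$, and (a) follows from \eqref{eq:lip} and Lemma~\ref{lem:limits}.
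\end{proof}

\section{Minimum extension counts}\label{sec:main}
The main results follow from two propositions about the random graph $G$ of Section~\ref{ss:setting}. Let $Y_x$ be the average of $X_{H,x}/\mu_H$ over $H\in\cH^*$. Define $Y_x^\circ\le Y_x$ in the same way, but counting only extensions whose non-root vertices all lie in $V$. Here $\mu_H$ may be read as $n^{v_H-r}p^{e_H}$.

\begin{proposition}[Lower bound]\label{prop:lower}
For every $\eps>0$, whp $Y_x^\circ\ge g(C)-\eps$ for all root tuples $x$ in $Q$.
\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $\eps>0$ there is $\delta>0$ such that the following holds when $Q$ is the union of disjoint sets $Q_1,\dots,Q_r$ of equal size $q=n^{1-\delta+o(1)}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item There is an event $\cG$, holding whp, with $\E[\ind_\cG\min_xY_x]\le g(C)+\eps$ for large $n$.
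\item If $C<1/\kappa$, then whp some root tuple has no $H$-extension for any $H\in\cH$.
\end{enumerate}
\end{proposition}

\subsection{Proof of the main results: Theorems~\ref{thm:threshold}--\ref{thm:min}}
\begin{proof}
The assertions about $\kappa$ and $g$ are contained in Lemma~\ref{lem:limits}. We now work in $\Gnp$, and suppose first that $\lambda^s\sim C\log n$ with $0<C<\infty$.

Split $[n]$ into $L$ almost equal groups, where $L$ is a large constant. For every choice of $r$ groups, apply Proposition~\ref{prop:lower} with $Q$ their union and $V$ the rest. This changes $C$ and the means $\mu_H$ by factors $1-O(1/L)$. Every root tuple lies in one of these sets $Q$, and $g$ is continuous. So for every $\eps>0$,
\begin{equation}\label{eq:lowerfinal}
\min_xY_x\ge g(C)-\eps\qquad\text{whp}.
\end{equation}
Next apply Proposition~\ref{prop:upper} with $r$ sets of size $\lceil n^{1-\delta}\rceil$ and $V$ the rest, which changes the parameters by factors $1+o(1)$ only. Part (a) and \eqref{eq:lowerfinal} hold for all $\eps>0$, so Markov's inequality gives $\min_xY_x\pto g(C)$. Part (b) shows that the extension statement whp fails if $C<1/\kappa$. By \eqref{eq:lowerfinal} it whp holds if $C>1/\kappa$, since then $g(C)>0$. By monotonicity this proves Theorems~\ref{thm:threshold} and~\ref{thm:family}.

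For Theorem~\ref{thm:min} we may assume, by passing to subsequences, that $\lambda^s/\log n\to C\in[0,\infty]$. The case $0<C<\infty$ has just been proved, and the case $C=0$ follows from Theorem~\ref{thm:threshold}. Let $C=\infty$, and suppose that $\Pr(\Xm\le(1-\eps)\mu)$ does not tend to zero for some $\eps\in(0,1)$. Choose a constant $C'$ with $g(C')>1-\eps/2$. Let $p'\le p$ be the corresponding edge probability, and $\mu'$ the corresponding mean. Keep each edge of $\Gnp$ independently with probability $p'/p$. By Markov's inequality, a tuple with $X_x\le(1-\eps)\mu$ retains fewer than $(1-\eps/2)\mu'$ extensions with probability at least $\eps/2$. This contradicts the result for $C'$. Hence whp $\Xm\ge(1-\eps)\mu$ for every $\eps>0$. Since $\E\Xm\le\mu$, it follows that $\Xm/\mu\pto1$.
\end{proof}

\subsection{Proof of the lower bound: Proposition~\ref{prop:lower}}
For $H\in\cH^*$, let $H_1$ be the union of the principal sets of $H$ with at most $s$ edges. Our first lemma says that no root tuple can save on the part of $H$ outside $H_1$.

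\begin{lemma}\label{lem:complete}
Fix $\eps>0$ and $H\in\cH^*$. Whp the following holds for every root tuple $x$ and every tame $\Lambda\subseteq G$ with roots $x$ and all other vertices in $V$. The number of $H$-extensions of $x$ with non-root vertices in $V$ is at least
\[
\bigl(\lambda^{-e(H_1)}|\Emb(H_1,\Lambda)|-\eps\bigr)\mu_H .
\]
\end{lemma}
\begin{proof}
Fix $x$ and $\Lambda$, and condition on $\Lambda\subseteq G$. Consider the injections $\varphi$ that extend a member of $\Emb(H_1,\Lambda)$ and map the rest of $H$ into $V\setminus V(\Lambda)$. Let $X$ count those that are embeddings into $G$. By \eqref{eq:mean} and Lemma~\ref{lem:count}(a),
\[
\E X=(1+o(1))\lambda^{-e(H_1)}|\Emb(H_1,\Lambda)|\,\mu_H=O(\mu_H).
\]
If all edges of $H$ belong to $H_1$, then $X$ is deterministic and we are done.

Otherwise fix $\varphi$, and consider all $\varphi'$ (including $\varphi$) that share with it an edge outside $\Lambda$. Let $U$ be the set of non-root vertices that $\varphi'$ maps into the image of $\varphi$. Then $U\not\subseteq H_1$. Put $D:=U\cap H_1$, and note that $U\cap\bar D=D$. Given $U$, there are $O(1)$ choices for $\varphi'|_U$, and at most $e(U)-e(D)$ edges outside $\Lambda$ are shared. By Lemma~\ref{lem:count}(a) and \eqref{eq:mean}, the probabilities of these $\varphi'$, conditional on $\varphi$ being an embedding, add up to
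\begin{equation}\label{eq:condsum}
O(\mu_H)\,\lambda^{-(e(\bar D)+e(U)-e(D))}\,n^{-(f(U)-f(D))/m}.
\end{equation}
By \eqref{eq:submod} we have $f(U)-f(D)\ge f(U\cup\bar D)\ge0$. If $f(U)>f(D)$, then \eqref{eq:condsum} is $O(\mu_Hn^{-\beta})$. If $f(U)=f(D)$, then $U\cup\bar D$ is tight, and
\[
e(\bar D)+e(U)-e(D)=m|U\cup\bar D|=e(U\cup\bar D)\ge s+1,
\]
because $U\cup\bar D$ is not contained in $H_1$. In both cases \eqref{eq:condsum} is $O(\mu_H\lambda^{-s-1})$.

Therefore $\E X+\Delta=O(\mu_H^2\lambda^{-s-1})$, and \eqref{eq:janson} bounds the failure probability by $\exp(-\Omega(\lambda^{s+1}))=n^{-\omega(1)}$. Lemma~\ref{lem:union} lets us take a union bound over $x$ and $\Lambda$.
\end{proof}

For the next two lemmas we fix a regular $\Gamma$, condition on $\Gamma\subseteq G$, and consider candidates with types in $\cP_1$. Call a present candidate at $x$ \emph{defective} if its top meets the top of another present candidate at $x$.

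\begin{lemma}\label{lem:defect}
With probability $1-O(1/n)$, every root tuple has $O(1)$ defective candidates.
\end{lemma}
\begin{proof}
Fix $x$ and a constant $j>(r+2)/\beta$. Starting from $\Lambda=\Gamma$, we enlarge $\Lambda$ in $j$ steps, adding one or two present candidates each time. By Lemma~\ref{lem:overlap}(a) a candidate is determined by its new edges, so only $O(1)$ candidates are contained in $\Lambda$ at any time. If there are more defective candidates than this, choose a defective $b\not\subseteq\Lambda$ and a present $b'\ne b$ whose top meets that of $b$.

If the top of $b$ meets $V(\Lambda)$, we add $b$. Otherwise we add $b'$ and then $b$; here $b\not\subseteq\Lambda\cup b'$ by Lemma~\ref{lem:overlap}(a). By Lemma~\ref{lem:overlap}(b), the conditional presence probabilities of all possible choices in one step add up to $\tO(n^{-\beta})$. So all $j$ steps can be carried out with probability $\tO(n^{-j\beta})=O(n^{-r-1})$. A union bound over $x$ completes the proof.
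\end{proof}

For $P\in\cP_1$ and $a\in\Emb(P^-,\Gamma)$, let $d_x(P,a)$ be the number of embeddings of $P$ that extend $a$ and whose image is a present candidate at $x$. Fix $\delta>0$ with $1/\delta$ an integer, and define
\[
w^x_P(a):=\min\Bigl\{1,\ \delta\Bigl\lfloor\frac{d_x(P,a)}{\delta\nu_P}\Bigr\rfloor+\delta\Bigr\}.
\]
The functions $w_P^x$ with $P\in\cT$ form a weighting $w^x$ on $\Gamma$. We extend the notation $\cost_P$ to the ungrounded types in $\cP_1$.

\begin{lemma}\label{lem:budget}
With probability $1-O(n^{-\delta/2})$, for all root tuples $x$ and all $S\subseteq R$,
\[
\lambda^s\sum_{P\in\cP_1:\,S_P\subseteq S}\cost_P(w^x)\le(|S|+\delta)\log n .
\]
\end{lemma}
\begin{proof}
Fix $S$, and consider only the types with $S_P\subseteq S$. Their functions $w_P^x$ depend only on $(x_i)_{i\in S}$, for which there are at most $n^{|S|}$ choices. Each function is defined on $O(\lambda^{s-1})$ embeddings, so together they have only $n^{o(1)}$ possible values. Fix $(x_i)_{i\in S}$ and a possible value $w$.

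Mark each candidate of type $P$ over $a$ independently with probability $1-w_P(a)$. Given $G$, the probability that no present candidate is marked equals
\[
\Pi:=\prod_P\prod_aw_P(a)^{d_x(P,a)/\aut(P)}.
\]
By \eqref{eq:janson} and \eqref{eq:Delta},
\[
\E\Pi\le\exp\Bigl(-\sum_P\sum_a\frac{\nu_P(1-w_P(a))}{\aut(P)}+o(1)\Bigr).
\]
If $w^x=w$, then $d_x(P,a)\le w_P(a)\nu_P$ whenever $w_P(a)<1$. In that case
\[
\Pi\ge\exp\Bigl(\sum_P\sum_a\frac{\nu_Pw_P(a)\log w_P(a)}{\aut(P)}\Bigr).
\]
Markov's inequality and Lemma~\ref{lem:count}(b) now give
\[
\Pr(w^x=w)\le n^{o(1)}\exp\Bigl(-\lambda^s\sum_P\cost_P(w)\Bigr),
\]
and the lemma follows by a union bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\delta$ be small. By Lemma~\ref{lem:regular} and \eqref{eq:principle}, whp $\Gamma=\Gamma(G)$ is regular and the conclusions of Lemmas~\ref{lem:complete}--\ref{lem:budget} hold. Fix a root tuple $x$. Lemma~\ref{lem:budget} gives $\cost(w^x)\le(1+2\delta)/C$, so $t(w^x)\ge g(C)-\eps/2$ by Lemma~\ref{lem:transfer}(a). The case $S=\emptyset$ of Lemma~\ref{lem:budget} shows that $\E_a(1-w_P^x(a))=O(\sqrt\delta)$ for every ungrounded $P\in\cP_1$.

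From the present candidates at $x$, discard the defective ones. Then discard further candidates, as few as possible, until each $a\in\Emb(P^-,\Gamma)$ has at most $2\nu_P$ extensions to $P$. Together with $\Gamma$, the remaining candidates form a tame graph $\Lambda\subseteq G$. In it, each $a$ has at least $(w_P^x(a)-\delta)\nu_P-O(1)$ extensions to $P$.

Let $H\in\cH^*$. To embed $H_1$ into $\Lambda$, we embed $H_0$ into $\Gamma$ and then extend to the principal sets with $s$ edges one by one. Only $O(1)$ choices in each step reuse a vertex. Using Lemma~\ref{lem:count} to remove the factors of the ungrounded types, we obtain
\[
\lambda^{-e(H_1)}|\Emb(H_1,\Lambda)|\ge t_H(w^x)-O(\sqrt\delta).
\]
We apply Lemma~\ref{lem:complete} with $\eps/4$ and average over $H\in\cH^*$. For small $\delta$ this gives $Y_x^\circ\ge g(C)-\eps$.
\end{proof}

\subsection{Proof of the upper bound: Proposition~\ref{prop:upper}}
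Let $\delta$ be small. For every regular $\Gamma$, fix a weighting $w$ as in Lemma~\ref{lem:transfer}(b), applied with $\eps/2$, and with $t(w)=0$ if $C<1/\kappa$. We only use root tuples $x\in Q_1\times\dots\times Q_r$.

Let $\cP_2$ consist of the types of the grounded primal sets with exactly $s(H)$ edges in the graphs $H\in\cH_m\setminus\cH^*$. (This set is empty when $\cH=\{H\}$.) In this subsection candidates have types in $\cT\cup\cP_2$, and we put $w_P:=0$ for $P\in\cP_2$.

We divide the candidates at $x$ into \emph{cells}, according to their type $P$ and the orbit of their base embedding under the automorphisms of $P$. There are $O(\lambda^{s-1})$ cells at $x$. A cell $c$ has a well-defined weight $w_c$. Let $\mu_c\asymp\nu_P$ be the expected number of its present candidates, and put $k_c:=\lfloor w_c\mu_c\rfloor$. Let $\cE_x$ be the event that
\begin{quote}
every cell $c$ at $x$ contains exactly $k_c$ present candidates, and all these candidates have pairwise disjoint tops.
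\end{quote}
For $S\subseteq R$, let $\rho(S)$ be the product of $e^{-\mu_c}\mu_c^{k_c}/k_c!$ over the cells at $x$ whose type satisfies $S_P\subseteq S$. It does not depend on $x$, and $\rho(\emptyset)=1$. The cells with types in $\cP_2$ have total mean $O(\lambda^{s-1})$. So Stirling's formula gives
\[
\rho(S)\ge n^{-o(1)}\exp\bigl(-\lambda^s|S|\cost(w)\bigr)\ge n^{-(1-3\delta)|S|-o(1)},
\]
and hence
\begin{equation}\label{eq:rho}
q^{|S|}\rho(S)\ge n^\delta\qquad\text{for all }S\ne\emptyset .
\end{equation}
Put $Z:=\sum_x\ind_{\cE_x}$ and $z:=q^r\rho(R)$. Both depend on $\Gamma$.

\begin{lemma}\label{lem:second}
Uniformly over regular $\Gamma$, we have $\E[(Z/z-1)^2\mid\Gamma\subseteq G]\le n^{-\Omega(1)}$.
\end{lemma}
\begin{proof}
Condition on $\Gamma\subseteq G$. We first bound $\Pr(\cE_x)$ from below. Consider the families $\cB$ that consist of $k_c$ candidates from each cell $c$ at $x$, with disjoint tops. Each candidate has to avoid only $\tO(1)$ vertices, so the presence probabilities of these families add up to $(1-\tO(1/n))\prod_c\mu_c^{k_c}/k_c!$. Given that $\cB$ is present, Lemma~\ref{lem:overlap} shows that each other candidate at $x$ is present with probability at most $p$, and that these probabilities add up to at most $\sum_c\mu_c+\tO(n^{-\beta})$. By Harris' inequality,
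\begin{equation}\label{eq:first}
\Pr(\cE_x)\ge(1-\tO(n^{-\beta}))\rho(R).
\end{equation}

Now let $x$ and $y$ agree exactly on $S$. Their common cells are those with $S_P\subseteq S$. On $\cE_x\cap\cE_y$, let $\cB$ be the family of present candidates at $x$, and let $\cB'$ be the family of present candidates in the remaining cells at $y$. Every candidate $b$ in one of these remaining cells has an edge at some $y_i\ne x_i$. It is therefore not contained in $\Gamma\cup\bigcup\cB$. By Lemma~\ref{lem:overlap}(b), the conditional presence probabilities in such a cell $c$, given $\cB$, add up to at most $\mu_c+\tO(n^{-\beta})$. The members of $\cB'$ have disjoint tops. So the presence probabilities of all possible pairs $(\cB,\cB')$ add up to at most
\[
(1+\tO(n^{-\beta}))\prod_c\frac{\mu_c^{k_c}}{k_c!},
\]
where $c$ runs over the cells at $x$ or $y$, each counted once.

On $\cE_x\cap\cE_y$, no candidate at $x$ or $y$ whose top avoids the tops of $\cB\cup\cB'$ is present. This event is independent of the presence of $\cB\cup\cB'$. The expected number of such candidates is $\sum_c\mu_c-\tO(1/n)$. The bound \eqref{eq:Delta} remains valid for them: two candidates are either at a common tuple, or each has an edge at a root not used by the other, and in both cases Lemma~\ref{lem:overlap}(b) applies. Hence \eqref{eq:janson} gives
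\begin{equation}\label{eq:pair}
\Pr(\cE_x\cap\cE_y)\le(1+\tO(n^{-\beta}))\frac{\rho(R)^2}{\rho(S)}.
\end{equation}
At most $q^{2r-|S|}$ pairs agree exactly on $S$. So \eqref{eq:rho} and \eqref{eq:pair} yield $\E Z^2\le(1+n^{-\Omega(1)})z^2$, and the lemma follows using \eqref{eq:first}.
\end{proof}

It remains to check that $\cE_x$ forces $x$ to have few extensions. Here we do use the information that $\Gamma$ is all of $\Gamma(G)$.

\begin{lemma}\label{lem:few}
Uniformly over regular $\Gamma$ and root tuples $x$, the following hold conditionally on $\cE_x\cap\{\Gamma(G)=\Gamma\}$, whenever this event has positive probability.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item The expectation of $Y_x$ is at most $t(w)+o(1)$.
\item If $t(w)=0$, then with probability $1-o(1)$ the tuple $x$ has no $H$-extension for any $H\in\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition further on the family $\cB$ of present candidates at $x$, and let $\Lambda:=\Gamma\cup\bigcup\cB$. This is a free graph with $\tO(1)$ vertices and with types in $\cP_0\cup\cT$. Apart from $\Lambda\subseteq G$, we are conditioning on a decreasing event. By Harris' inequality, any injection $\varphi$ is thus an embedding into $G$ with probability at most $p^j$, where $j$ is the number of edges it maps outside $\Lambda$.

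Let $A$ be a set of non-root vertices in a member of $\cH_m$, and put $\mu_A:=n^{|A|}p^{e(A)}$. We classify the injections $\varphi$ of $R\cup A$ with roots $x$ by the set $U\subseteq A$ that is mapped into $V(\Lambda)$. Call $\varphi$ \emph{generic} if $U$ is tight, $\varphi|_U$ is an embedding into $\Lambda$, and $A\setminus U$ is mapped into $V$. There are $\tO(1)$ choices for $\varphi|_U$, and
\[
n^{|A\setminus U|}p^{e(A)-e(U)}=\mu_A\lambda^{-e(U)}n^{-f(U)/m}.
\]
A non-generic injection has $f(U)>0$, or needs an additional edge, or uses a vertex of $Q$. So the expected number of non-generic embeddings is at most $\mu_An^{-\Omega(1)}$.

For $H\in\cH^*$, let $H^+$ be the union of $H_0$ and the critical sets. Take $A=V(H)\setminus R$ or $A=H^+$, and let $\varphi$ be a generic embedding. By Lemma~\ref{lem:free}, all principal subsets of $U$ have types in $\cP_0\cup\cT$, so $U\subseteq H^+$. Since $\Gamma(G)=\Gamma$, we have $H_0\subseteq U$. If a critical set $J$ were not contained in the tight set $U$, then its top would be disjoint from $U$, and $\varphi(J)$ would be a present candidate outside $\cB$. Hence $U=H^+$.

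The expected number of generic embeddings is therefore at most $\mu_A\lambda^{-e(H^+)}|\Emb(H^+,\Lambda)|$. As $k_c\le w_c\mu_c$, each $a\in\Emb(J^-,\Gamma)$ has at most $w_J(a)\nu_J$ extensions to $J$ in $\Lambda$. Consequently
\[
\lambda^{-e(H^+)}|\Emb(H^+,\Lambda)|\le(1+o(1))\,t_H(w).
\]
Taking $A=V(H)\setminus R$ proves (a).

For (b) we find in each $H\in\cH$ a set $A$ whose expected number of embeddings is $o(1)$. If $H\in\cH^*$, take $A=H^+$. Then $\mu_A=\tO(1)$, and there is no generic embedding because $t_H(w)=0$. If $H\in\cH_m\setminus\cH^*$, take a set $A$ with type in $\cP_2$. Again $\mu_A=\tO(1)$. A generic embedding would have $U=A^-$, and would be a present candidate in a cell with $k_c=0$, which is impossible. Finally, if $H\notin\cH_m$, take $A$ with $f(A)<0$. Since $\Lambda$ is admissible, at most $m|U|$ edges are mapped into $\Lambda$. So the expected number of embeddings is $\tO(n^{f(A)/m})=o(1)$.
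\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\mathcal R$ be the event that $\Gamma(G)$ is regular. On $\mathcal R$, define $\cE_x$, $Z$ and $z$ using $\Gamma=\Gamma(G)$. Lemma~\ref{lem:second} and \eqref{eq:principle} give $\E[\ind_{\mathcal R}|Z/z-1|]=o(1)$. Together with Lemma~\ref{lem:regular}, this shows that $\cG:=\mathcal R\cap\{Z\ge(1-\delta)z\}$ holds whp. On $\cG$, the minimum of $Y_x$ is at most its average over the tuples satisfying $\cE_x$. By Lemma~\ref{lem:few}(a),
\[
\E\bigl[\ind_\cG\min_xY_x\bigr]\le\frac1{1-\delta}\,\E\Bigl[\frac{\ind_{\mathcal R}}z\sum_x\ind_{\cE_x}Y_x\Bigr]\le\frac{g(C)+\eps/2+o(1)}{1-\delta}.
\]
This proves (a) for small $\delta$. For (b), replace $Y_x$ by the indicator that $x$ has an $H$-extension for some $H\in\cH$, and use Lemma~\ref{lem:few}(b) in the same calculation.
\end{proof}

\section{Tur\'an densities and undecidability}\label{sec:turan}
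In both proofs of this section, the copies of a fixed ungrounded graph play the role of points, and the critical sets play the role of hyperedges. We use that the minimum defining $\kappa_N$ can be restricted to $\{0,1\}$-valued weightings, since replacing $w$ by $\ind_{\{w>0\}}$ does not increase the cost. For such weightings $\psi(w)=1-w$.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Let $m=k+1$. The clique $K_{2k+3}$ is tight and has no proper nonempty tight subset. Each added vertex has exactly $m$ neighbors. So $H_F$ is free, and its principal sets are the cliques and the sets consisting of an added vertex and its $k$ cliques. The latter are the critical sets. They have the stated number $s$ of edges, are all isomorphic, and have $\alpha:=k!((2k+2)!)^k$ automorphisms.

Let $\pi_N$ be the largest edge density of an $F$-free hypergraph on $N$ vertices, and take a hypergraph on $[N]$ attaining it. Give an embedding of the $k$ cliques weight one if the images of their marked vertices form an edge, and weight zero otherwise. This weighting has $t(w)=0$, so $\alpha\kappa_N\le1-\pi_N$.

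Conversely, let $w$ be a $\{0,1\}$-valued weighting on $K_N$ with $t(w)=0$. Choose $N':=\lfloor N/(2k+3)\rfloor$ disjoint embeddings of $K_{2k+3}$ uniformly at random. Let $k$ of them form an edge if they have weight one; by invariance their order does not matter. The resulting hypergraph is $F$-free, and its expected density is $1-\alpha\cost(w)$. Hence $\alpha\kappa_N\ge1-\pi_{N'}$. Letting $N\to\infty$ completes the proof.
\end{proof}

For Theorem~\ref{thm:undec} we need a version with several directed relations. Fix $k\ge2$ and $q\ge1$. A \emph{structure} is a finite set together with $q$ relations, each consisting of ordered $k$-tuples of distinct points. Its \emph{density} is the sum of the densities of its $q$ relations. Let $\cF$ be a nonempty finite family of structures, each having at least one tuple. Let $\pi_N(\cF)$ be the largest density of a structure on $N$ points that contains no (not necessarily induced) copy of a member of $\cF$. By averaging, $\pi_N(\cF)$ is nonincreasing. Denote its limit by $\pi(\cF)$.

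\begin{lemma}\label{lem:relational}
Given $\cF$, one can compute an anchored family $\cH$ with one root such that $\kappa(\cH)=q-\pi(\cF)$.
\end{lemma}
\begin{proof}
Let $A$ be a connected $(2k+2)$-regular graph with at least $qk$ vertices and no nontrivial automorphism. Large random regular graphs have these properties whp \cite{Bo,MW}, so $A$ can be found by exhaustive search. For $m=k+1$, the graph $A$ is tight and has no proper nonempty tight subset. Choose distinct vertices $a_{j,i}$ of $A$ for $j\in[q]$ and $i\in[k]$.

For $F\in\cF$, take one copy of $A$ for each point of $F$. For each tuple $(u_1,\dots,u_k)$ in relation $j$, add a vertex adjacent to the root and, for every $i\in[k]$, to the vertex $a_{j,i}$ in the copy belonging to $u_i$. Let $\cH$ consist of the resulting rooted graphs.

As before, all members are free and anchored, with the same $m$ and $s$. The critical sets correspond to the tuples. They have no nontrivial automorphisms, and two of them are isomorphic if and only if they come from the same relation. A $\{0,1\}$-valued weighting on $K_N$ thus specifies relations on the $k$-tuples of disjoint embeddings of $A$. Its cost is $q$ minus their total density, where a relation that does not occur in $\cF$ is taken to be complete. We now repeat the two arguments from the proof of Theorem~\ref{thm:turan}, with any fixed vertex of $A$ as the marked vertex. They give
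\[
q-\pi_{\lfloor N/v_A\rfloor}(\cF)\le\kappa_N\le q-\pi_N(\cF).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Hatami and Norin \cite{HN} proved that the following problem is undecidable: given graphs $F_1,\dots,F_l$ and integers $b_1,\dots,b_l$, does $\sum_ib_i\hom(F_i,\Gamma)/v_\Gamma^{\,v_{F_i}}\ge0$ hold for all graphs $\Gamma$? We reduce this problem to ours.

Let $k\ge2$ be at least the order of every $F_i$. For a graph $F$ on $[k]$, let $d(F,\Gamma)$ be the probability that a random ordered $k$-tuple of distinct vertices of $\Gamma$ induces exactly $F$. Homomorphism densities are invariant under blow-ups, and equal sums of the $d(F,\Gamma)$ up to an error $O(1/v_\Gamma)$. Moreover $\sum_Fd(F,\Gamma)=1$. So we can compute positive integers $c$ and $(c_F)$ such that the given inequality is valid if and only if
\[
\gamma:=\lim_{N\to\infty}\ \max_{v_\Gamma=N}\ \sum_Fc_F\,d(F,\Gamma)\ \le\ c .
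\]
The limit exists by averaging.

Put $L:=k^2\sum_Fc_F$. We use $L$ \emph{red} relations, $L$ \emph{blue} relations and, for each $F$, another $c_F$ relations \emph{labeled} $F$. Let $q$ be their total number. A tuple in a red or blue relation gives that color to the unordered pair of its first two entries. We impose three rules.
\begin{itemize}[leftmargin=2em]
\item No pair receives both colors.
\item If $(u_1,\dots,u_k)$ lies in a relation labeled $F$ and $ij\in E(F)$, then $u_iu_j$ is not blue.
\item If $(u_1,\dots,u_k)$ lies in a relation labeled $F$ and $ij\notin E(F)$, then $u_iu_j$ is not red.
\end{itemize}
Each violation involves just two tuples, so the rules amount to forbidding a computable finite family $\cF$.

Consider a structure on $N$ points that obeys the rules. Let $\Gamma$ be its graph of red pairs, and let $\xi$ be the proportion of uncolored pairs. The red and blue relations have total density at most $L(1-\xi)$. A tuple all of whose pairs are colored can lie in a relation labeled $F$ only if it induces $F$ in $\Gamma$. The proportion of the other tuples is at most $k^2\xi$. So the density of the structure is at most
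\[
L(1-\xi)+\sum_Fc_F\,d(F,\Gamma)+k^2\xi\sum_Fc_F=L+\sum_Fc_F\,d(F,\Gamma).
\]
Conversely, for any graph $\Gamma$ we attain this value by coloring its edges red, coloring its non-edges blue, and including all permitted tuples. Hence $\pi(\cF)=L+\gamma$.

The family $\cH$ from Lemma~\ref{lem:relational} now satisfies $\kappa(\cH)=q-L-\gamma$. So the given inequality is valid if and only if $\kappa(\cH)\ge q-L-c$, which completes the reduction.
\end{proof}

\end{document}
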